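\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}_m}
\def\O{\mathcal{O}}
\def\Sym{\mathrm{Sym\,}}
\def\PP{P\!P}
\def\<{\langle}
\def\>{\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\Box$\par\vspace{10pt}}

\begin{document}

\title{Equivariant Chow cohomology of schemes\\ proper over a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payne identified the equivariant Chow cohomology of a toric variety with the integral piecewise polynomials on its fan. We extend this theorem to every scheme that is equivariantly proper over a toric variety, with classes on the fibers in place of polynomials. We deduce a localization theorem with integer coefficients for all complete schemes with a torus action, under a condition on stabilizers that is best possible. The results hold over any field, with no restriction on singularities.
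\end{abstract}

Payne proved that restriction to orbits identifies the equivariant Chow cohomology ring of a toric variety $X(\Delta)$ with the ring $\PP^*(\Delta)$ of integral piecewise polynomial functions \cite[Theorem 1]{Pa}. For complete toric varieties he deduced an integral form of the localization theorems of Chang--Skjelbred \cite{CS} and Goresky--Kottwitz--MacPherson \cite{GKM}. For general singular varieties, such a localization theorem has been available only with rational coefficients and in characteristic zero \cite{Go1}.

Here we prove a relative version of Payne's theorem, and show that it implies integral localization in general. Let $T$ be a split torus over an arbitrary field $k$, with character lattice $M$. Let $X(\Delta)$ be a toric variety whose dense torus is the quotient of $T$ by a subtorus $K$, and let
\[
f : X \rightarrow X(\Delta)
\]
be a proper equivariant morphism of $T$-schemes. For $\sigma \in \Delta$, write $X_\sigma$ for the preimage of the affine open set $U_\sigma$. Write $T_\sigma \subset T$ for the stabilizer of the distinguished point of the orbit $O_\sigma$, and $F_\sigma$ for the fiber over this point. Restriction from $A^*_T(X_\sigma)$ to $A^*_{T_\sigma}(F_\sigma)$ is an isomorphism (Lemma \ref{contract}). For a face $\tau \prec \sigma$, the inclusion $X_\tau \subset X_\sigma$ therefore induces a map $c \mapsto c|_\tau$ from $A^*_{T_\sigma}(F_\sigma)$ to $A^*_{T_\tau}(F_\tau)$. Put
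\[
\PP^*(\Delta;X) = \Big\{ (c_\sigma) \in \bigoplus_{\sigma \in \Delta} A^*_{T_\sigma}(F_\sigma) \ : \ c_\sigma|_\tau = c_\tau \mbox{ for } \tau \prec \sigma \Big\}.
\]

\begin{theorem}\label{main}
For every proper equivariant morphism $f : X \rightarrow X(\Delta)$, restriction to the fibers $F_\sigma$ maps $A^*_T(X)$ isomorphically onto $\PP^*(\Delta;X)$.
\end{theorem}

\noindent When $K$ is trivial and $f$ is the identity, $A^*_{T_\sigma}(F_\sigma)$ is the ring of integral polynomials on $\sigma$, and we recover Payne's theorem. The case where $X(\Delta) = \P^1$ and $f$ is the projection from a product leads to the next result. Stabilizers are always taken scheme-theoretically.

\begin{theorem}\label{loc}
Let $X$ be a complete $T$-scheme and $Z \subset X$ a closed invariant subscheme.
\begin{enumerate}
\item[(a)] If the stabilizer of each point of $X \smallsetminus Z$ lies in a subtorus of codimension one, then $A^*_T(X) \rightarrow A^*_T(Z)$ is injective.
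\item[(b)] If the stabilizer of each point of $X \smallsetminus Z$ lies in a subtorus of codimension two, then $A^*_T(X) \rightarrow A^*_T(Z)$ is an isomorphism.
\end{enumerate}
In particular, if all stabilizers are tori, then $A^*_T(X)$ injects into $A^*_T(X^T)$, and its image is the intersection of the images of the rings $A^*_T(X^H)$, as $H$ runs over the subtori of codimension one.
\end{theorem}

When there are finitely many fixed points and invariant curves, these theorems give descriptions by polynomials alone (Section \ref{poly}). Section \ref{sharp} concerns the hypotheses. Neither (a) nor (b) remains true if a single further subgroup is allowed as a stabilizer. Without properness, a class may vanish on every stratum of constant stabilizer and still be nonzero. Finally, Brion's criterion for integral localization on smooth varieties, that the weights of the invariant curves be primitive, fails for a complete normal threefold.

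We now compare with earlier work. Brion proved localization for smooth projective varieties \cite[Section 3]{Br}. The closest predecessor of Theorem \ref{loc} is due to Gonzales, who obtained its last assertion with rational coefficients, where no condition on stabilizers is needed, for complete $T$-schemes in characteristic zero \cite[Theorem A.6]{Go1}. The same paper has a localization theorem for $T$-linear schemes that avoids resolution of singularities. Payne's theorem has been carried over to toric variety bundles over a smooth base by Carocci, Monin, and Nabijou \cite{CMN}, and Suzuki has treated toric stacks with complete fans \cite{Su}. In operational $K$-theory there are analogous results for toric varieties \cite{AP}, and for complete $T$-schemes in characteristic zero \cite{Go2}. Conditions on stabilizers like ours occur in the work of Franz and Puppe on the integral singular cohomology of equivariantly formal spaces \cite{FP}; no formality is assumed here.

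Like Payne and Gonzales, we use Kimura's descent along envelopes \cite{Ki}. Their arguments reduce to smooth varieties. In our setting a resolution of $X$ is not known to exist, and one that does exist may have new finite stabilizers and torsion in its Chow groups. We resolve only the toric base. Injectivity in Theorem~\ref{main} comes from a degeneration of test schemes, and surjectivity from an inclusion-exclusion formula on a modification of $X$.

\section{Preliminaries}

Schemes are separated and of finite type over $k$. We write $A^*$ for operational Chow cohomology \cite[Chapter 17]{IT}, and $A^*_T$ for the equivariant theory of Edidin and Graham. By \cite[Proposition 19]{EG}, $A^*_T(X)$ is the Chow cohomology of the stack $[X/T]$. Thus a class $c$ consists of classes $g^*c \in A^*(Y)$, compatible with pullback, for all morphisms $g : Y \rightarrow [X/T]$ from schemes. On toric varieties this agrees with the definition in \cite{Pa}, by \cite[Corollary 2]{EG}. Constructions on schemes that commute with base change pass to the equivariant setting. A character $u \in M$ gives a central element of $A^1_T(X)$, normalized so that the divisor of a semi-invariant rational function $\chi^u$ on a $T$-variety $W$ has class $u \cap [W]$.

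An endomorphism $\phi$ of $T$ and a $\phi$-equivariant map $r : X' \rightarrow X$ induce a morphism $[X'/T] \rightarrow [X/T]$. Let $(\phi',r')$ be a second such pair, and suppose that
\begin{equation}\label{gauge}
r' = \gamma \cdot r \quad \mbox{for some } \gamma : X' \rightarrow T \mbox{ with } \gamma(tx) = \phi'(t)\phi(t)^{-1}\gamma(x).
\end{equation}
Then $\gamma$ is an isomorphism between the two morphisms of stacks, so $r^* = r'^*$.

An envelope is a proper morphism that is surjective on $L$-points for every field $L \supset k$. Envelopes are stable under base change, and toric resolutions of singularities are envelopes \cite[Lemma 1]{Pa}. For an equivariant envelope $X' \rightarrow X$, the sequence
\begin{equation}\label{kimura}
0 \rightarrow A^*_T(X) \rightarrow A^*_T(X') \stackrel{p_1^* - p_2^*}{\longrightarrow} A^*_T(X' \times_X X')
\end{equation}
is exact. This is Kimura's theorem \cite[Theorem 2.3]{Ki}, applied after each base change $Y \rightarrow [X/T]$; these base changes are envelopes of schemes because $T$-torsors are Zariski locally trivial. In particular, $A^*_T(X) = A^*_T(X_{\rm red})$. Also, if $X$ is a finite union of closed invariant subschemes, then classes on these subschemes that agree on the pairwise intersections glue uniquely.

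The first lemma is a form of the specialization used in MacPherson's graph construction; compare \cite[Section 18.1]{IT} and \cite{St}.

\begin{lemma}\label{sp}
Let $p : \Gamma \rightarrow \A^1 \times Y$ be proper and an isomorphism over $\G \times Y$. Let $\Gamma_t$ be the fiber over $t \in \A^1$, so that $\Gamma_1 = Y$. There is an additive map $\mathrm{sp} : A^*(\Gamma_0) \rightarrow A^*(Y)$, commuting with base change in $Y$, such that
\[
\mathrm{sp}(e|_{\Gamma_0}) = e|_{\Gamma_1} \quad \mbox{for all } e \in A^*(\Gamma).
\]
\end{lemma}

\begin{pf}
Let $i_t^!$ be the refined Gysin map for $\{t\} \subset \A^1$. Given $Y' \rightarrow Y$ and $\alpha \in A_*(Y')$, put $\Gamma' = \Gamma \times_Y Y'$, and choose $\beta \in A_*(\Gamma')$ extending $[\G] \times \alpha$. Two choices differ by a class from $\Gamma'_0$, which $i_0^!$ kills because the normal bundle of $0$ in $\A^1$ is trivial. For $e \in A^*(\Gamma_0)$, define
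\[
\mathrm{sp}(e) \cap \alpha = p_*(e \cap i_0^! \beta).
\]
If we apply a proper pushforward, flat pullback, or refined Gysin map to $\alpha$, then the same operation applied to $\beta$ gives an extension of the new class. These operations commute with $i_0^!$, $e$, and $p_*$ \cite[Theorems 6.2 and 6.4]{IT}. So $\mathrm{sp}(e)$ is an operational class, and its definition commutes with base change.

If $e$ is defined on all of $\Gamma$, then $\mathrm{sp}(e|_{\Gamma_0}) \cap \alpha = i_0^! p_*(e \cap \beta)$. The maps $i_0^!$ and $i_1^!$ agree on $A_*(\A^1 \times Y')$, as both are inverse to flat pullback. Hence this class equals $i_1^! p_*(e \cap \beta) = e|_{\Gamma_1} \cap \alpha$.
\end{pf}

The second lemma is a relative analogue of the cone theorem of Edidin and Richey \cite{ER}. The contraction of $U_\sigma$ need not lift to $X_\sigma$, so we work with the closure of a graph.

\begin{lemma}\label{contract}
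Restriction $A^*_T(X_\sigma) \rightarrow A^*_{T_\sigma}(F_\sigma)$ is an isomorphism.
\end{lemma}

\begin{pf}
Put $C = f^{-1}(O_\sigma)$, so that $[C/T] = [F_\sigma/T_\sigma]$. Lift a lattice point in the relative interior of $\sigma$ to a one-parameter subgroup $\lambda$ of $T$. Its action on $U_\sigma$ extends to a morphism $a : \A^1 \times U_\sigma \rightarrow U_\sigma$, which sends both $0 \times U_\sigma$ and $\A^1 \times O_\sigma$ into $O_\sigma$. Let $\Gamma$ be the scheme-theoretic closure of the graph of $(t,x) \mapsto \lambda(t)x$ in
\[
\{ (t,x,x') \in \A^1 \times X_\sigma \times X_\sigma \ : \ a(t,f(x)) = f(x') \}.
\]
Then $\Gamma \rightarrow \A^1 \times X_\sigma$ is proper, equivariant, and an isomorphism where $t \neq 0$. The last projection $h : \Gamma \rightarrow X_\sigma$ restricts to the identity on $\Gamma_1$, and to a map $h_0 : \Gamma_0 \rightarrow C$. Set $s(e) = \mathrm{sp}(h_0^* e)$ for $e \in A^*_T(C)$.

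For $c \in A^*_T(X_\sigma)$, Lemma \ref{sp} applied to $h^*c$ gives $s(c|_C) = c$. After base change to $C$, the map $h$ takes all of its values in $C$, so the same lemma applied to $h^*e$ gives $s(e)|_C = e$.
\end{pf}

\section{Proof of Theorems \ref{main} and \ref{loc}}

By Lemma \ref{contract}, Theorem \ref{main} says that compatible classes on the open sets $X_\sigma$ glue uniquely to a class on $X$.

When $\Delta$ is smooth we use Cox coordinates \cite{Cox}. Number the rays by $[n] = \{1, \ldots, n\}$, and regard cones as subsets of $[n]$. Let $V_\sigma \subset \A^n$ be the open set where the coordinates outside $\sigma$ are nonzero, and let $V = \bigcup_{\sigma \in \Delta} V_\sigma$. The toric morphism $V \rightarrow X(\Delta)$ induces an isomorphism of $[V/\G^n]$ with the quotient of $X(\Delta)$ by its dense torus, since over $U_\sigma$ both are $[\A^\sigma/\G^\sigma]$. Splitting $T$ as the product of this dense torus and $K$, we get
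\[
[X/T] \cong [(X \times_{X(\Delta)} V)/(\G^n \times K)],
\]
compatibly with the open sets indexed by $\Delta$. The next two lemmas concern only this stack and these open substacks. To prove them for smooth $\Delta$, we may therefore assume that
\begin{equation}\label{cox}
X(\Delta) = V, \qquad U_\sigma = V_\sigma, \qquad T = \G^n \times K.
\end{equation}

\begin{lemma}\label{inj}
A class $c \in A^*_T(X)$ that vanishes on every $X_\sigma$ is zero.
\end{lemma}

\begin{pf}
By (\ref{kimura}) we may pull back along a toric resolution of $X(\Delta)$, and so assume (\ref{cox}). We show that $g^*c = 0$ for each $g : Y \rightarrow [X/T]$. The composite $Y \rightarrow [V/T]$ consists of a $K$-torsor and of line bundles $L_1, \ldots, L_n$ with sections $s_i$, such that $\{ i : s_i(y) = 0 \}$ belongs to $\Delta$ for each $y \in Y$.

Let $P_i \rightarrow Y$ be the bundle of lines in $L_i \oplus \O_Y$. It carries tautological sections $a_i$ of $L_i \otimes \O_{P_i}(1)$ and $b_i$ of $\O_{P_i}(1)$, with no common zero. Define
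\[
W \subset \A^1 \times (P_1 \times_Y \cdots \times_Y P_n)
\]
by the equations $t a_i = s_i b_i$ for $i \in [n]$. Then $W \rightarrow \A^1 \times Y$ is proper, and is an isomorphism where $t \neq 0$. At a point of $W$ where $a_i$ vanishes, $s_i$ also vanishes. Hence the pairs $(L_i \otimes \O_{P_i}(1), a_i)$, together with the given $K$-torsor, define a morphism $W \rightarrow [V/T]$.

Where $t \neq 0$, multiplication by the nowhere vanishing section $b_i/t$ identifies $(L_i,s_i)$ with the new pair. So $g$ gives a section, over this open set, of the proper morphism of schemes
\[
W \times_{[V/T]} [X/T] \rightarrow W.
\]
Let $\Gamma$ be the scheme-theoretic closure of this section. It satisfies the hypotheses of Lemma \ref{sp}, and has a morphism $h : \Gamma \rightarrow [X/T]$ that restricts to $g$ on $\Gamma_1$.

Let $D$ be an irreducible component of $\Gamma_0$, with its reduced structure, and let $\sigma$ be the set of $i$ such that $s_i$ vanishes identically on $D$. Then $\sigma \in \Delta$. For $i \notin \sigma$, the equation $s_i b_i = 0$ forces $b_i$ to vanish on $D$, so $a_i$ has no zero on $D$. Thus $h$ maps $D$ into $[X_\sigma/T]$, and $h^*c$ vanishes on $D$. Since the components form an envelope, $h^*c$ vanishes on $\Gamma_0$. Lemma \ref{sp} now gives $g^*c = 0$.
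\end{pf}

\begin{lemma}\label{glue}
Let $c_\sigma \in A^*_T(X_\sigma)$, for $\sigma \in \Delta$, be compatible with restriction. There are an equivariant envelope $\pi : X' \rightarrow X$ and a class $c' \in A^*_T(X')$ that restricts to $\pi^* c_\sigma$ on each $\pi^{-1}(X_\sigma)$.
\end{lemma}

\begin{pf}
It is enough to treat the pullback of $X$ to a smooth subdivision of $\Delta$. Indeed, by Lemma \ref{inj}, the required equality over $U_\sigma$ can be checked over the charts of the induced subdivision of $\sigma$. So we assume (\ref{cox}).

By noetherian induction, it suffices to find such a class on some equivariant proper birational model of each invariant subvariety of $X$, since a finite disjoint union of these models is an envelope. So assume that $X$ is integral. Let $I$ be the set of coordinates that vanish identically on $f(X)$. Replace $V$ by its intersection with the zero locus of these coordinates, $\Delta$ by $\{ \sigma \smallsetminus I : I \subset \sigma \in \Delta\}$, and $K$ by $\G^I \times K$. This does not change the nonempty sets $X_\sigma$, and now $X^\circ = f^{-1}(\G^n)$ is dense.

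For $z \in \A^n$ and $J \subset [n]$, let $z^J$ be obtained from $z$ by replacing the coordinates outside $J$ by $1$. For $\sigma \in \Delta$, define
\[
r_\sigma : X^\circ \rightarrow X, \qquad r_\sigma(x) = \big( f(x)^\sigma f(x)^{-1} \big) \cdot x.
\]
This map is equivariant for the endomorphism $(t,\kappa) \mapsto (t^\sigma,\kappa)$ of $T$, and satisfies $f(r_\sigma(x)) = f(x)^\sigma$. Now $x \mapsto f(x)^\sigma$ is a morphism from all of $X$ to $V_\sigma \subset V$. Since $f$ is proper, the scheme
\[
\Big\{ \big(x,(x'_\sigma)\big) \in X \times \prod_{\sigma \in \Delta} X \ : \ f(x'_\sigma) = f(x)^\sigma \mbox{ for all } \sigma \Big\}
\]
is proper over the first factor. Let $X'$ be the closure in it of the graph of $(r_\sigma)_{\sigma \in \Delta}$. Then $X'$ is a $T$-variety, $\pi : X' \rightarrow X$ is proper and birational, and each $r_\sigma$ extends to a morphism $X' \rightarrow X_\sigma$. Put $d_\sigma = r_\sigma^* c_\sigma \in A^*_T(X')$, and
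\[
c' = \sum_{\sigma \in \Delta} \ \sum_{\rho \subset \sigma} (-1)^{|\sigma \smallsetminus \rho|} \, d_\rho.
\]

Fix $\tau \in \Delta$ and restrict to $\pi^{-1}(X_\tau)$, where the coordinates of $z = f \circ \pi$ outside $\tau$ are units. There we have
\[
r_\rho = z^{\rho \smallsetminus \tau} \cdot r_{\rho \cap \tau} \qquad \mbox{and} \qquad \pi = z^{[n] \smallsetminus \tau} \cdot r_\tau,
\]
because these identities hold on $X^\circ$. In particular, $r_\rho$ takes its values in $X_{\rho \cap \tau}$, where $c_\rho$ restricts to $c_{\rho \cap \tau}$. By (\ref{gauge}), we get $d_\rho = d_{\rho \cap \tau}$ and $d_\tau = \pi^* c_\tau$ on this open set. If $\sigma$ has an element $i \notin \tau$, then the terms of the inner sum cancel in pairs $\rho$, $\rho \cup \{i\}$. The remaining terms, with $\sigma \subset \tau$, add up to $d_\tau$ by M\"obius inversion. So $c'$ restricts to $\pi^* c_\tau$.
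\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Injectivity is Lemma \ref{inj}. Given compatible classes $c_\sigma$, take $X'$ and $c'$ as in Lemma \ref{glue}. The scheme $X' \times_X X'$ is proper over $X(\Delta)$, and $p_1^*c' - p_2^*c'$ vanishes over each $U_\sigma$, so it is zero by Lemma \ref{inj}. By (\ref{kimura}), $c' = \pi^*c$ for some $c \in A^*_T(X)$. Finally, $c$ restricts to $c_\sigma$ on $X_\sigma$, because $\pi^*$ is injective on $A^*_T(X_\sigma)$.
\end{pf}

\begin{remark}\emph{The same proof applies to a proper equivariant map $X \rightarrow X(\Delta) \times B$, where $B$ is any scheme with trivial action and $F_\sigma$ is still the fiber of the map to $X(\Delta)$. In Lemma \ref{inj} the map $Y \rightarrow B$ is carried along with the $K$-torsor, and the maps in Lemmas \ref{contract} and \ref{glue} commute with projection to $B$. The quotient of a toric variety bundle over $B$ by its torus is $[X(\Delta)/T] \times B$, so this covers the bundles of \cite{CMN}, and allows a singular base.}
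\end{remark}

The link between the two theorems is the following exact sequence.

\begin{lemma}\label{regular}
Let $X$ be a complete $T$-scheme, $u \in M$ a primitive character, and $T'$ its kernel. Then
\[
0 \rightarrow A^{*-1}_T(X) \stackrel{u}{\longrightarrow} A^*_T(X) \rightarrow A^*_{T'}(X)
\]
is exact.
\end{lemma}

\begin{pf}
The composite is zero, since $u$ is trivial on $T'$. Let $T$ act on $\P^1$ through $u$. We apply Theorem \ref{main} to $X \times \P^1 \rightarrow \P^1$. The preimages of the two affine charts meet in $X \times \G$, and $A^*_T(X \times \G) = A^*_{T'}(X)$.

Let $q$ be the projection to $X$, and define $q_* : A^*_T(X \times \P^1) \rightarrow A^{*-1}_T(X)$ by $q_*e \cap \alpha = q_*(e \cap q^*\alpha)$. Let $\xi_0$ and $\xi_\infty$ be the classes of the divisors $X \times 0$ and $X \times \infty$. Then
\[
\xi_0 - \xi_\infty = u, \qquad q_*(\xi_0 e) = e|_{X \times 0}, \qquad q_*(\xi_\infty e) = e|_{X \times \infty}.
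\]
In particular, $\xi_0$ restricts to $u$ over the chart containing $0$, and to zero over the other chart.

If $uc = 0$, then $\xi_0 \, q^*c$ vanishes over both charts, and hence is zero. Applying $q_*$ gives $c = 0$. If instead $c$ maps to zero in $A^*_{T'}(X)$, then $q^*c$ over the first chart and zero over the second glue to a class $e$. Then $u \, q_*e = e|_{X \times 0} - e|_{X \times \infty} = c$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{loc}]
We may assume that $X$ and $Z$ are reduced and $X \neq Z$. By Thomason's generic slice theorem \cite[Proposition 4.10]{Th}, $X \smallsetminus Z$ has a nonempty invariant open subset $U \cong T/H \times U'$, where $H \subset T$ is a closed subgroup and $T$ acts trivially on $U'$. By noetherian induction, (a) or (b) holds for the pair $Z \subset X \smallsetminus U$. So we may assume that $Z = X \smallsetminus U$.

Suppose $u \in M$ is trivial on $H$. Then $\chi^u$ is a unit on $U$, and it trivializes the equivariant line bundle associated to $u$ there. On each $Y \rightarrow [X/T]$ this gives a pseudo-divisor $D$ supported on the preimage of $Z$, and intersection with $D$ is a bivariant operation \cite[Sections 2.3, 2.4, and 17.1]{IT}. Writing $i$ for the inclusion of the support, define
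\[
\theta_u : A^*_T(Z) \rightarrow A^{*+1}_T(X), \qquad \theta_u(e) \cap \alpha = i_* \big( e \cap (D \cdot \alpha) \big).
\]
Since $i_*(D \cdot \alpha) = u \cap \alpha$, we have
\[
\theta_u(c|_Z) = uc \qquad \mbox{and} \qquad \theta_u(e)|_Z = ue.
\]

In case (a) we may take $u$ primitive. If $c|_Z = 0$, then $uc = 0$, and so $c = 0$ by Lemma \ref{regular}.

In case (b), two members $u, v$ of a basis of $M$ are trivial on $H$. Let $e \in A^*_T(Z)$. The classes $v\,\theta_u(e)$ and $u\,\theta_v(e)$ agree on $Z$, so they are equal by (a). Hence $v$ kills the image of $\theta_u(e)$ in $A^*_{T'}(X)$, where $T' = \ker u$. As $v$ is primitive on $T'$, Lemma \ref{regular} for $T'$ shows that this image is zero. Lemma \ref{regular} for $T$ then gives $\theta_u(e) = uc$ for some $c \in A^*_T(X)$. Now $u(c|_Z - e) = 0$, and Lemma \ref{regular} for $Z$ gives $c|_Z = e$.

Suppose finally that all stabilizers are tori. Only finitely many occur, by the generic slice theorem. Let $H_1, \ldots, H_m$ be those of codimension one. Then (b) applies to $Z = X^T \cup X^{H_1} \cup \cdots \cup X^{H_m}$, and (a) applies to $X^T$. Any two of the $X^{H_j}$ meet in $X^T$. So a class on $X^T$ that extends to each $X^{H_j}$ extends to $Z$ by (\ref{kimura}), and then to $X$.
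\end{pf}

\begin{remark}\emph{Suppose $d > 0$ kills the quotient of every stabilizer by its maximal subtorus. If $u$ is trivial on the maximal subtorus of $H$, then $du$ is trivial on $H$. Using $d^{-1}\theta_{du}$ in place of $\theta_u$, we obtain the last assertion of Theorem \ref{loc} for arbitrary stabilizers, after tensoring with $\Z[1/d]$. In particular, Gonzales's rational theorem holds in all characteristics.}
\end{remark}

\section{Piecewise polynomials}\label{poly}

In this section $k$ is algebraically closed. Let $X$ be a complete $T$-scheme with finitely many fixed points $x_1, \ldots, x_r$ and finitely many invariant curves. The normalization of such a curve $C$ is $\P^1$, on which $T$ acts by a weight $u_C \in M$, defined up to sign. Let $x_{a(C)}$ and $x_{b(C)}$ be the images of $0$ and $\infty$, which may coincide. Put
\[
R(X) = \{ (g_1, \ldots, g_r) \in (\Sym M)^r \ : \ g_{a(C)} \equiv g_{b(C)} \bmod u_C \mbox{ for all } C \}.
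\]

\begin{theorem}\label{gkm}
Suppose the stabilizer of every orbit of dimension at least two lies in a subtorus of codimension two. Then restriction to the fixed points maps $A^*_T(X)$ isomorphically onto $R(X)$. The hypothesis holds if all stabilizers are tori. It also holds if any two nonproportional weights of curves through a common fixed point are part of a basis of $M$.
\end{theorem}

\begin{pf}
By Theorem \ref{loc}, we may replace $X$ by the union of its fixed points and invariant curves. The fixed points and the normalized curves form an envelope $X'$, and the complement of the diagonal in $X' \times_X X'$ is a finite set of fixed points. By the projective bundle formula, $A^*_T(\P^1)$ consists of the pairs of polynomials that are congruent modulo the weight. So (\ref{kimura}) gives the first assertion.

The second assertion is immediate. For the third, the normalized closure of an orbit of dimension at least two is a complete toric variety, so the closure contains two invariant curves through a common fixed point with nonproportional weights. The stabilizer of the orbit acts trivially on the closure, so both weights are trivial on it.
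\end{pf}

For instance, Theorem \ref{gkm} applies to every closed invariant subscheme of a flag variety $G/P$, with $G$ adjoint and simply laced and $T$ a maximal torus. Here the weights are roots, and two nonproportional roots span a saturated sublattice of the root lattice.

For any $T$-scheme $X$ whose stabilizers $T_x$ are tori, let $M_x$ be the character lattice of $T_x$. Let $\PP^*(X)$ be the ring of families $(g_x \in \Sym M_x)_{x \in X(k)}$ such that, for every subtorus $H$, the restriction $g_x|_H$ is a locally constant function of $x \in X^H$. Such families are known in topology as polynomial assignments. For a toric variety, $\PP^*(X) = \PP^*(\Delta)$. Restriction to orbits defines a map $A^*_T(X) \rightarrow \PP^*(X)$. Indeed, local constancy can be tested on smooth connected curves $C \rightarrow X^H$, and $A^*_H(C) = A^*(C) \otimes A^*_H(\mathrm{pt})$.

\vspace{10pt}

\noindent \textbf{Corollary} \emph{In the situation of Theorem \ref{main}, suppose that all stabilizers on $X$ are tori, and that each $T_\sigma$ has finitely many fixed points and invariant curves on $F_\sigma$. Then restriction to orbits maps $A^*_T(X)$ isomorphically onto $\PP^*(X)$.}

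\vspace{10pt}

\begin{pf}
The map is injective by Theorems \ref{main} and \ref{gkm}. Let $(g_x) \in \PP^*(X)$. The stabilizer of an invariant curve in $F_\sigma$ is a torus, so the values of $(g_x)$ at the $T_\sigma$-fixed points of $F_\sigma$ lie in $R(F_\sigma)$. By Theorem \ref{gkm} and Lemma \ref{contract}, they come from a class $c_\sigma \in A^*_T(X_\sigma)$.

Since $f$ is proper, the closure of the orbit of any $x \in X_\sigma(k)$ meets $F_\sigma$, and hence contains one of these fixed points, say $x'$. Every element of $\PP^*(X_\sigma)$ has its value at $x$ determined by its value at $x'$, so $c_\sigma$ restricts to $g_x$ at every $x \in X_\sigma(k)$. By injectivity on each $X_\tau$, the classes $c_\sigma$ are compatible, and they glue by Theorem \ref{main}.
\end{pf}

\section{Sharpness of the hypotheses}\label{sharp}

In this section $k = \C$. The first example shows that every subgroup excluded in Theorem \ref{loc} has to be excluded.

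\vspace{10pt}

\noindent \textbf{Example 1} \ Let $H \subset T$ be a closed subgroup. Write it as the common kernel of $d_1u_1, \ldots, d_ru_r$, where the $u_i$ are part of a basis of $M$ and $d_1 \mid \cdots \mid d_r$ are positive integers. The number $s$ of indices with $d_i = 1$ is the largest codimension of a subtorus containing $H$. Let $E$ be an elliptic curve with trivial action, and let $X = E \times (\P^1)^r$, with weight $d_iu_i$ on the $i$-th coordinate $z_i$. Let $Z$ be the union of the divisors $z_i = 0$ and $z_i = \infty$. Every point outside $Z$ has stabilizer $H$.

Choose $a \neq 0$ in $A^*(E)$ with $d_ia = 0$ for $i > s$. We can take a torsion divisor class if $s < r$, and $a = 1$ if $s = r$. Let $\xi_i$ be the class of $z_i = 0$, and put $c = a\,\xi_{s+1} \cdots \xi_r$. Then $c$ vanishes on $z_i = 0$ and on $z_i = \infty$ for all $i > s$.

If $s = 0$, then $c|_Z = 0$, although $c$ pushes forward to $a \neq 0$ on $E$. So injectivity fails. If $s = 1$, then $c$ on the divisor $z_1 = 0$ and zero on the other components glue to a class on $Z$. An extension $e$ of this class to $X$ would satisfy $u_1 q_*e = a$, where $q$ is the projection to $E$. This is impossible in $A^*(E) \otimes \Sym M$, so surjectivity fails.

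When $T = \G$, $r = 1$, and $d_1 = 2$, the class $c$ vanishes over both charts of $\P^1$. So Theorem \ref{main} needs the kernel $K$ to be a torus.

\vspace{10pt}

One might hope that, on any $T$-variety whose stabilizers are tori, a class is determined by its restrictions to the strata of constant stabilizer. This holds for toric varieties by Payne's theorem, and for complete varieties by Theorem \ref{loc}. It holds for smooth varieties by the usual argument with Euler classes of normal bundles; see \cite{VV} for the version in $K$-theory. In general it is false, even rationally.

\vspace{10pt}

\noindent \textbf{Example 2} \ Let $T = \G$ act on the quadric cone $xy = z_1z_2$ in $\P^4$, with weights $(1,-1,0,0,0)$ on $(x,y,z_0,z_1,z_2)$. The fixed locus consists of two isolated points and two lines through the vertex, and the action is free elsewhere. Let $X$ be obtained by removing from each of these lines one point other than the vertex.

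Let $X' \rightarrow X$ be the small resolution given by blowing up $x = z_1 = 0$, with exceptional curve $C$. The torus acts nontrivially on $C$, and each of the two fixed points of $C$ lies on the strict transform of a fixed line. So the normal bundle of $C$ has a zero weight at both points, and $[C] \in A^2_T(X')$ restricts to zero on $C$. By (\ref{kimura}), it descends to a class $c \in A^2_T(X)$.

This class vanishes away from the vertex, and in particular on $X \smallsetminus X^T$. It also vanishes on $X^T$, since on each component, a point or an affine line, a class is determined by its value at any one point. But $c$ has infinite order, because $C$ is a curve in a smooth projective threefold from which only two points have been removed.

\vspace{10pt}

For smooth projective varieties with finitely many fixed points and invariant curves, Brion showed that $A^*_T(X) = R(X)$ as soon as the weights $u_C$ are primitive \cite[Theorem 3.4]{Br}. This condition cannot replace the hypothesis of Theorem \ref{gkm}.

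\begin{theorem}\label{threefold}
There is a complete normal threefold $X$ with an action of a two-dimensional torus $T$, having five fixed points and nine invariant curves, such that the nine weights are primitive and pairwise nonproportional, but $A^*_T(X) \rightarrow R(X)$ is not surjective.
\end{theorem}

\begin{pf}
Let $T'$ be the torus with one-parameter subgroups $N' = \Z^2$ and characters $M' = \Z x \oplus \Z y$. Let $T \rightarrow T'$ be the isogeny with $M = M' + \Z w$, where $w = (x+2y)/7$. The torus $T$ will act through $T'$. For $j \in \Z/3$, let $r_j$, $v_j^\pm$, and $d_j^\pm$ be the images of
\[
r_0 = (1,0), \ \ v_0^+ = (17,7), \ \ v_0^- = (10,-7), \ \ d_0^+ = (-8,1), \ \ d_0^- = (-1,8)
\]
under the $j$-th power of the rotation $(a,b) \mapsto (-b,a-b)$. Then $v^\pm_{j+1} - v^\pm_j = 3d_j^\pm$ and $v_j^+ + v_j^- = 27 r_j$.

\emph{The threefold.} Let $V$ be the complete toric threefold, with lattice $N' \oplus \Z$, whose fan is the following twisted triangular prism. Two maximal cones are spanned by the three vectors $(v_j^+,7)$ and by the three vectors $(v_j^-,-7)$. The other three are spanned by $(v_j^\pm, \pm 7)$ and $(v_{j+1}^\pm, \pm 7)$, for fixed $j$. With third coordinate $z$, the one with $j = 0$ is given by
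\[
y \geq z, \qquad x \geq -z, \qquad 7(x+8y) \geq 73z, \qquad 7(8x+y) \geq -73z.
\]
The slice $z = 0$ is the fan of $\P^2$. The slice $z = \pm 7$ is the subdivision of the plane by the triangle with vertices $v_j^\pm$ and the rays $v_j^\pm + \R_{\geq 0}r_j$. Subdividing along $z = 0$ gives a modification $V' \rightarrow V$ with a morphism $\chi^z : V' \rightarrow \P^1$. The exceptional locus of $V' \rightarrow V$ consists of the three divisors with rays $(r_j,0)$. They are contracted to curves $B_j$, whose $T'$-weights generate $r_j^\perp \cap M'$. For instance, $B_0$ has weight $y - z$, which restricts to $y$.

Choose points $P_+$ and $P_-$ on an elliptic curve $E$ whose difference has order $7$, and a map $E \rightarrow \P^1$ with divisor $7P_+ - 7P_-$. Let $Y$ be the normalization of $V' \times_{\P^1} E$, with projection $q : Y \rightarrow E$. Let $X$ be the normalization of $V$ in the function field of $Y$.

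Away from $P_\pm$, the family $q$ is trivial with fiber $\P^2$. Near $P_\pm$ it is, \'etale locally on $E$, the toric degeneration given by the slice $z = \pm 7$ placed at height one. So the fiber over $P_\pm$ is the reduced union of three toric surfaces $D_j^\pm$, and the fan of $D_j^\pm$ has primitive generators $r_j$, $d_j^\pm$, and $-d_{j-1}^\pm$. Let $H_j \subset Y$ be the horizontal divisor corresponding to $r_j$. The map $Y \rightarrow X$ is an isomorphism outside the $H_j$, and contracts $H_j$ to a curve $C_j$ finite over $B_j$. Each fiber of $H_j \rightarrow E$ is a line with the same weight as $B_j$, so it maps isomorphically onto $B_j$, and hence onto $C_j$. In particular, $H_j \rightarrow E \times C_j$ is birational.

It follows that $X$ has five fixed points, $p_j = C_j \cap C_{j+1}$ and $p_\pm = \bigcap_j D_j^\pm$. Its invariant curves are the $C_j$ and the images of the curves $G_j^\pm = D_j^\pm \cap D_{j+1}^\pm$, which join $p_\pm$ to $p_j$. Their weights are the primitive elements of $M'$ that vanish on $r_j$, $d_j^+$, and $d_j^-$, namely
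\[
y, \ x, \ x-y; \qquad x+8y, \ 9x-y, \ 8x-9y; \qquad 8x+y, \ 9x-8y, \ x-9y.
\]
Since $ax + by = 7aw + (b-2a)y$ and $\{w,y\}$ is a basis of $M$, all nine are primitive in $M$.

\emph{An element of $R(X)$.} Let $\ell_0 = x+y$, $\ell_1 = y-2x$, and $\ell_2 = x-2y$. Then $\ell_j(r_j) = \ell_j(r_{j+1}) = 1$ and $\ell_j(d_j^\pm) = \mp 7$. Assign to $p_j$ the quadratic form $g_j = 73^2 w \ell_j$, so that $g_j(d_j^\pm) \in 73^2\,\Z$. For each sign, the three vectors $d_j^\pm$ add up to zero and span a sublattice of index $73$ in $N'$. Hence there is $g_\pm \in \mathrm{Sym}^2 M'$ with $g_\pm(d_j^\pm) = g_j(d_j^\pm)$ for all $j$, and we assign it to $p_\pm$. Along each of the nine curves, the difference of the two forms vanishes where the weight does. By Gauss's lemma, it is divisible by the weight in $\Sym M$. So these five forms give an element of $R(X)$.

Suppose that this element comes from $c \in A^2_T(X)$. On a general fiber $\P^2$ of $q$, the forms $\ell_j$ represent the sum of the three invariant lines. Therefore
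\begin{equation}\label{sum}
\sum_j \int_{C_j} c \ = \ 9 \cdot 73^2 \, w \ \notin \ M'.
\end{equation}

\emph{The obstruction.} Pull $c$ back to $Y$, and put $\gamma_j^\pm = \int_{D_j^\pm} c \in \Z$ and $v^\pm = \sum_j \gamma_j^\pm v_j^\pm$. For $m \in M'$, the divisor of $\chi^m$ gives
\[
m \cap [Y] = \sum_j \<m,r_j\> [H_j] + \sum_{j,\pm} \<m,v_j^\pm\> [D_j^\pm].
\]
Cap with $c$, push forward to $A_*^T(E) = A_*(E) \otimes \Sym M$, and take the component in $A_0(E) \otimes 1$. The left side contributes nothing. Neither does $H_j$, since $q_*(c \cap [H_j]) = (\int_{C_j} c) \cap [E]$. So the divisor $\<m,v^+\> P_+ + \<m,v^-\> P_-$ is principal for every $m \in M'$. As $P_+ - P_-$ has order $7$, it follows that $v^+ \in 7N'$.

On the other hand, let $m_j = \det(v_j^+, \cdot) \in M'$. Then $\<m_j,r_j\> = -7$, so on the toric surface $D_j^+$ we have
\[
m_j \cap [D_j^+] = -7 \, [D_j^+ \cap H_j] + \<m_j,d_j^+\> [G_j^+] - \<m_j,d_{j-1}^+\> [G_{j-1}^+].
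\]
When we sum over $j$, the coefficient of $[G_j^+]$ is $\det(v_j^+ - v_{j+1}^+, d_j^+) = 0$. Integrating $c$ gives
\[
\det(v^+, \cdot) = -7 \sum_j \int_{C_j} c.
\]
The left side lies in $7M'$, which contradicts (\ref{sum}).
\end{pf}

\begin{thebibliography}{GKM}

\bibitem[AP]{AP} D. Anderson and S. Payne, \emph{Operational $K$-theory}, Doc. Math. \textbf{20} (2015), 357--399.

\bibitem[Br]{Br} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[CMN]{CMN} F. Carocci, L. Monin, and N. Nabijou, \emph{Chow theory of toric variety bundles}, Int. Math. Res. Not. (2026), no. 1, rnaf369.

\bibitem[CS]{CS} T. Chang and T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. \textbf{100} (1974), 307--321.

\bibitem[Cox]{Cox} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

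\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[ER]{ER} D. Edidin and R. Richey, \emph{The cone theorem and the vanishing of Chow cohomology}, arXiv:2002.00083.

\bibitem[FP]{FP} M. Franz and V. Puppe, \emph{Exact cohomology sequences with integral coefficients for torus actions}, Transform. Groups \textbf{12} (2007), 65--76.

\bibitem[Fu]{IT} W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Go1]{Go1} R. Gonzales, \emph{Equivariant operational Chow rings of $T$-linear schemes}, Doc. Math. \textbf{20} (2015), 401--432.

\bibitem[Go2]{Go2} R. Gonzales, \emph{Localization in equivariant operational $K$-theory and the Chang--Skjelbred property}, arXiv:1403.4412.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

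\bibitem[Ki]{Ki} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem[Pa]{Pa} S. Payne, \emph{Equivariant Chow cohomology of toric varieties}, Math. Res. Lett. \textbf{13} (2006), 29--41.

\bibitem[St]{St} The Stacks Project, chapter \emph{Chow homology and Chern classes}, section ``Gysin at infinity''.

\bibitem[Su]{Su} S. Suzuki, \emph{The integral operational Chow ring of non-strict toric stacks}, arXiv:2612.19744.

\bibitem[Th]{Th} R. Thomason, \emph{Comparison of equivariant algebraic and topological $K$-theory}, Duke Math. J. \textbf{53} (1986), 795--825.

\bibitem[VV]{VV} G. Vezzosi and A. Vistoli, \emph{Higher algebraic $K$-theory for actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\end{thebibliography}

\end{document}
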